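# A Sharp Noise Threshold for Non-Hermitian Quasi-Localization in Ring Attractor Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ring attractor networks with local excitation and global inhibition (LEGI) model the head direction cells of the fly. Tanaka and Nelson observed numerically that random nearest-neighbor excitation makes the principal eigenvectors of such a network "quasi-localized", and that strong noise in the inhibition removes the effect. Here, we determine when quasi-localization occurs on a large ring of $N$ neurons without directional bias. We prove that (i) flat inhibition of any strength changes the principal eigenvectors by at most $(\ln N)^C/N$ per neuron. (ii) Inhibitory noise of width $w$ destroys quasi-localization at a sharp threshold $w_c\propto N^{-1/2}$. Below it, each principal eigenvector keeps its position and shape, and its peak holds a fraction $1-w^2/w_c^2$ of the weight. At and above it, this fraction is zero. (iii) The leading growth rate is independent of the noise below $w_c$ and increases above it. We give $w_c$ as a convergent series, with $w_c\simeq4\sqrt3\,u^{3/4}/\sqrt N$ for weak excitatory disorder $u$.

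## I. Introduction

Neural circuits must compute reliably with synapses whose individual strengths are irregular and mostly unknown. Random matrix theory offers a way to ask which collective modes survive this irregularity. Dense random connectivity, long used to model chaotic neural activity [1], has modes that spread over the whole network. Sparse connectivity with a spatial order instead shows Anderson localization [2,3].

The head direction circuit of *Drosophila* combines the two structures: neurons on a ring excite their neighbors and inhibit each other globally [4]. Tanaka and Nelson [5] added disorder to this LEGI model. They found that its principal eigenvectors remain sharply peaked under flat inhibition, but not when the inhibition is as disordered as the excitation. Their evidence was numerical, supported by a solution for a single impurity. Later work on disordered neural rings has studied sparse matrices [6,7].

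Several neighboring problems are understood. In Hermitian models, uniform all-to-all hopping leaves localized peaks on a flat background [8,9]. The closest precedent for our transition is due to Lee and Schnelli [10]. For a random *diagonal* matrix plus a *Hermitian* Wigner matrix, they found partially localized extreme eigenvectors, with a weight of the same form as ours. For a matrix plus non-Hermitian noise, the boundary of the bulk spectrum is known [11,12], as are the positions of isolated outliers [13] and, for finite-rank perturbations, their eigenvector overlaps [14]. These results do not apply to the principal modes of the LEGI ring. Those modes belong to a non-normal matrix, and they lie at the edge of a continuous spectrum, with gaps that vanish as $N\to\infty$.

In this article, we ask how much inhibitory noise quasi-localization can withstand. We first define the model, then describe the transition and locate it. The proofs are given in the appendices.

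## II. The LEGI ring with noisy inhibition

We use the connectivity matrix of Ref. [5] with directional bias $g=0$,

$$
J=M-\sum_{j,l=1}^N\beta'_{jl}\,|j\rangle\langle l|,\qquad
M=\sum_{i=1}^N\big(s_i^+|i+1\rangle\langle i|+s_i^-|i\rangle\langle i+1|\big),
\tag{1}
$$

with periodic boundary conditions. All couplings are independent. The $s_i^\pm$ are uniform on $[a,b]=[1-u/2,\,1+u/2]$ with $0<u<2$, and the $\beta'_{jl}$ are uniform on $[\beta-w/2,\,\beta+w/2]$. We have dropped the self-excitation, which only shifts the spectrum, and taken the mean excitation as the unit. Since $s_i^+\ne s_i^-$, the matrix $M$ is non-Hermitian.

Let $\mathbf 1$ be the vector of ones. Separating the mean inhibition from its fluctuations gives

$$
J=M_\beta+\sigma G,\qquad M_\beta=M-\beta\mathbf 1\mathbf 1^T,\qquad \sigma=w\sqrt{N/12},
\tag{2}
$$

where $G$ has independent, centered, uniform entries of variance $1/N$.

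We order eigenvalues by decreasing real part. We write $\lambda_j,\psi_j$ for the eigenvalues and unit right eigenvectors of $J$, and $\mu_j,\phi_j$ for those of $M$. The localized weight of a unit vector is

$$
W(\psi)=\max_{|S|\le N^{1/100}}\ \sum_{x\in S}|\psi(x)|^2,
\tag{3}
$$

where $S$ ranges over sets of neurons.

The norm of $M$ is at most $E_*=2b$. For $E\ge E_*$, define on the infinite chain

$$
\tau(E)=\mathbb E\sum_{y\in\mathbb Z}\Big(\sum_{n\ge0}\frac{(M^n)_{0y}}{E^{n+1}}\Big)^2 .
\tag{4}
$$

This is the mean squared norm of a row of the Green's function $(E-M)^{-1}$. It decreases continuously to zero, and it is finite even at the band edge (Appendix A). We set

$$
\tau_*=\tau(E_*),\qquad \sigma_c=\tau_*^{-1/2},\qquad w_c=\sigma_c\sqrt{12/N}.
\tag{5}
$$

Finally, let $E_\sigma=E_*$ for $\sigma\le\sigma_c$. For $\sigma>\sigma_c$, let $E_\sigma>E_*$ be the solution of $\sigma^2\tau(E_\sigma)=1$.

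## III. Quasi-localization transition of the principal eigenvectors

**Theorem 1.** *Fix $u\in(0,2)$, $\beta\ge0$, $\sigma\ge0$ and $k\ge1$. For each $j\le k$, in probability as $N\to\infty$,*

$$
W(\psi_j)\to\max\Big(1-\frac{\sigma^2}{\sigma_c^2},\,0\Big),\qquad \operatorname{Re}\lambda_j\to E_\sigma .
\tag{6}
$$

*Moreover, the following hold with probability tending to one. The eigenvalue $\mu_j$ is real and simple, and $\phi_j$ is smaller than every power of $1/N$ outside an arc of $C(\ln N)^4$ sites. With a suitable choice of phase:*

*(a) If $\sigma=0$, then $|\lambda_j-\mu_j|$ and $\|\psi_j-\phi_j\|_\infty$ are at most $(\ln N)^C/N$.*

*(b) If $0<\sigma<\sigma_c$, then $\lambda_j$ is real and simple, $|\lambda_j-\mu_j|\le2N^{-1/10}$, and*

$$
\big\|\psi_j-\sqrt{Z_j}\,\phi_j\big\|_\infty\le N^{-1/21},\qquad Z_j\to1-\sigma^2/\sigma_c^2 .
\tag{7}
$$

*(c) If $\sigma>\sigma_c$, then $\|\psi_j\|_\infty\le CN^{-1/80}$.*

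Part (a) establishes the quasi-localization observed in Ref. [5]. Part (b) shows that it survives dense noise whose norm is of order one, although the gaps between the principal eigenvalues tend to zero. The peaks keep their positions, shapes and ordering. The exponents in (b) and (c) are not optimized.

A heuristic picture explains Eq. (6). The noise scatters a localized mode into a random source of norm $\sigma$, and the ring responds with squared norm $\sigma^2\tau_*$. The response is scattered again, and so on. The total squared norm is $1+\sigma^2\tau_*+(\sigma^2\tau_*)^2+\cdots$, of which the original peak carries one unit. The constant $\tau_*$ is finite because states near $E_*$ require rare stretches of almost maximal couplings, which form a Lifshitz tail [15].

## IV. Location of the threshold

The threshold has an explicit upper bound, which becomes exact for weak disorder.

**Theorem 2.** *For $0<u<2$,*

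$$
0<\sigma_c\le\frac{2\,(u+u^2/4)^{3/4}}{(1+u/2)^{1/2}},
\tag{8}
$$

*and the ratio of the two sides tends to one as $u\to0$. In particular, $\sigma_c\sim2u^{3/4}$.*

For $u=0.5$, Eq. (8) gives $\sigma_c<1.17$. The delocalized example of Ref. [5], with $N=200$ and $w=0.5$, has $\sigma\approx2.04$, which is consistent with this bound.

## V. Discussion

We have shown that quasi-localization in the LEGI ring occupies a phase of its own, bounded by a continuous transition with order parameter $1-w^2/w_c^2$. Neither the threshold nor the order parameter depends on the mean inhibition. The relevant comparison is between $w\sqrt N$ and $u^{3/4}$, so a larger ring needs more uniform inhibitory synapses to retain its localized modes.

Our results concern the connectivity matrix as $N\to\infty$. They do not determine which peak wins the nonlinear competition for the bump of activity. That question remains open, as do the phase diagram for $g\ne0$ and the width of the critical region.

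## Appendix A: Green's function at the band edge

Throughout the appendices, $\Lambda=\ln N$, and "whp" means with probability tending to one. We write $O^*(x)$ for a quantity bounded by $\Lambda^Cx$. A quantity is *negligible* if it is smaller than every power of $1/N$.

The trace $\operatorname{tr}$ is normalized, $\|A\|_{\rm hs}^2=\operatorname{tr}A^*A$, and $\operatorname{Re}A=(A+A^*)/2$. Singular values are listed in increasing order, $\varsigma_1\le\varsigma_2\le\cdots$. We put $R(z)=(z-M)^{-1}$, $R_\beta(z)=(z-M_\beta)^{-1}$ and $R_*=R(E_*)$.

### 1. Random walk expansion

We use the classical picture of a walk among traps [16]. The element $(M^n)_{xy}$ is a sum over $n$-step walks of $\prod_es_e^{n_e}$, where $n_e$ counts traversals of the directed bond $e$. Since $s\le1$ with probability $1/2$, we have $\mathbb E(s/b)^n\le e^{-c\min(un,1)}$ with a universal $c$.

Call a walk, or a pair of walks, of total length $n$ *regular* if all $n_e\le n^{2/3}$. In that case

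$$
\mathbb E\prod_e(s_e/b)^{n_e}\le\exp\big[-cn\min(u,n^{-2/3})\big].
\tag{A1}
$$

After each visit to a site, a simple random walk avoids it for $n$ steps with probability at least $c/\sqrt n$. The fraction of irregular walks or pairs is therefore at most $Cne^{-cn^{1/6}}$.

It follows that $q_n(x)=E_*^{-n}\sum_y(M^n)_{xy}\in[0,1]$ satisfies

$$
\mathbb Eq_n^2\le\mathbb Eq_n\le Ce^{-cn^{1/6}},
$$

both on the line and, for $n<N/2$, on the ring. By Minkowski's inequality, $\tau_*<\infty$. Continuity and strict monotonicity of $\tau$ follow from the series (4).

On the ring, $\max_xq_n(x)$ is submultiplicative in $n$, and whp it is negligible at $n=\lceil\Lambda^7\rceil$. Longer walks can thus be discarded. Markov's inequality and the nonnegativity of $R_*$ give, whp,

$$
\|R_*\mathbf 1\|^2\le N\Lambda,\qquad \|R_*^2\mathbf 1\|^2\le N\Lambda,\qquad\|R_*^2\|_{\rm hs}^2\le\Lambda .
\tag{A2}
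$$

Truncating the series for $R(E)$ at a large fixed order gives a matrix of bounded norm. Its hs distance from $R(E)$ is small in probability, and its hs norm obeys the law of large numbers. Hence

$$
\|R(E)\|_{\rm hs}^2\to\tau(E)\quad\text{in probability, for each }E\ge E_* .
\tag{A3}
$$

The series also shows that $|R(z)_{xy}|\le R(\operatorname{Re}z)_{xy}$ for $\operatorname{Re}z\ge E_*$.

### 2. Proof of Theorem 2

Expanding Eq. (4) writes $\tau_*$ as a sum over pairs of walks from the origin with a common endpoint. A pair of total length $n$ has weight $E_*^{-n-2}\prod_e\mathbb Es^{n_e}$. Since $\mathbb Es^{n_e}\ge1$,

$$
\tau_*\ge\tau^0=\int_0^{2\pi}\frac{d\theta}{2\pi}\frac1{(2b-2\cos\theta)^2}=\frac b{4(b^2-1)^{3/2}} .
$$

This is Eq. (8).

Now let $u\to0$. Irregular pairs contribute $O(1)$. So do regular pairs with $n>u^{-11/10}$, since for them Eq. (A1) is at most $e^{-cn^{1/11}}$. For the remaining pairs we use $\mathbb Es^p\le\mathbb Ee^{p(s-1)}\le e^{u^2p^2/24}$, which gives

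$$
\prod_e\mathbb Es^{n_e}\le e^{u^2n^{5/3}}\le e^{u^{1/6}}.
$$

Thus $\tau_*\le e^{u^{1/6}}\tau^0+O(1)$, while $\tau^0\sim u^{-3/2}/4$. ∎

## Appendix B: Principal eigenmodes with flat inhibition

For an arc $I$, let $M_I$ be the restriction of $M$ to $I$. It is diagonally similar to the symmetric matrix $H_I$ with hoppings $h_i=(s_i^+s_i^-)^{1/2}$. Let $\mu(I)$ be its largest eigenvalue. This similarity is badly conditioned on long arcs, so we use it only for eigenvalues and determinants.

### 1. Rare regions

With $V_i=b-(s_i^++s_i^-)/2\ge0$,

$$
\operatorname{Re}\langle f,(E_*-M)f\rangle=\sum_i(b-V_i)|f_{i+1}-f_i|^2+\sum_iV_i\big(|f_i|^2+|f_{i+1}|^2\big).
\tag{B1}
$$

Divide the ring into cells of between $n$ and $2n$ sites. Within a cell, $|f_y|^2\le2|f_x|^2+4n\sum|f_{i+1}-f_i|^2$. If weights $U_x\ge0$ have sum at least $1/n$ on the cell, averaging over $x$ gives

$$
\sum|f_y|^2\le8n^2\Big(\sum|f_{i+1}-f_i|^2+\sum U_x|f_x|^2\Big).
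\tag{B2}
$$

First take $n=\lceil3\Lambda\rceil$. Except with probability $1/N$, every cell contains a bond with $V_i\ge u/2$. Then

$$
\operatorname{Re}M\le E_*-\delta_1,\qquad\delta_1=a/(8\lceil3\Lambda\rceil^2).
\tag{B3}
$$

Next let $\ell=\Lambda/\ln\Lambda$. An arc of $\lfloor\ell/10\rfloor$ sites has all couplings above $b-\ell^{-2}$ with probability $N^{-2/5+o(1)}$. Its top eigenvalue then exceeds $E_*-\delta_0/2$, where $\delta_0=C_0\ell^{-2}$ for a suitable constant $C_0$.

Now take cells with $n=\lfloor c_0\ell\rfloor$, where $c_0$ is small enough that $a/(8n^2)\ge2\delta_0$. Mark one site in each cell that has $\sum V_i<1/n$. Cells are marked independently, each with probability at most $(2/un)^{2n}=N^{-2c_0+o(1)}$.

Let $P$ project onto the marked sites, and set $M'=M-P$. Equations (B1) and (B2) give $\operatorname{Re}M'\le E_*-2\delta_0$. Whp, $\operatorname{rank}P\le N^{1-c_0}$, and every arc of $\Lambda^5$ sites has fewer than $K=\lceil1/c_0\rceil$ marks.

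Put $L=\lceil\Lambda^4\rceil$ and $L'=3KL$. Surround each mark by an arc of radius $L$, and call the connected components of the union *clusters*. Each cluster has fewer than $K$ marks and between $2L$ and $L'$ sites. Let $\Sigma$ be the set of eigenvalues of the matrices $H_I$ over all clusters, counted with multiplicity.

### 2. Green's function

Let $\operatorname{Re}z\ge E_*-\delta_0$ and $R'=(z-M')^{-1}$, so that $\|R'\|\le1/\delta_0$. Conjugation by $e^{c\delta_0|x-y|}$ changes $M'$ by at most $\delta_0/2$ in norm. This gives the Combes–Thomas bound [17]

$$
|R'_{xy}|\le2\delta_0^{-1}e^{-c\delta_0|x-y|}.
\tag{B4}
$$

The same bound holds for the Green's function $R'_I$ of any arc. We will use

$$
R=R'+R'P\,\Gamma^{-1}PR',\qquad \det(z-M)=\det(z-M')\det\Gamma,
\tag{B5}
$$

where $\Gamma=1-PR'P$ acts on the marked sites.

Cut the bonds at the ends of the clusters. By Eq. (B4) and the resolvent identity, $\Gamma$ differs negligibly from the direct sum of the blocks $\Gamma_I=1-P_IR'_IP_I$. The inverse of a block is $1+P_I(z-M_I)^{-1}P_I$. Its determinant is unchanged when $M_I$ is replaced by $H_I$, so

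$$
|\det\Gamma_I|^{-1}\le\big(1+1/\operatorname{dist}(z,\operatorname{spec}H_I)\big)^K .
$$

Each block has fewer than $K$ rows and has entries $O^*(1)$. By Cramer's rule, for any fixed $D$,

$$
\|\Gamma_I^{-1}\|=O^*(1)\quad\text{whenever }\operatorname{dist}(z,\operatorname{spec}H_I)\ge\Lambda^{-D}.
\tag{B6}
$$

If $\operatorname{dist}(z,\Sigma)\ge\Lambda^{-D}$, it follows that $R(z)$ has operator norm and absolute row sums $O^*(1)$.

### 3. Spacing of the principal eigenvalues

Let $F_n(E)=\mathbb P(\mu(I)>E)$ for an arc of $n$ sites. This increases with $n$.

**Lemma B1.** *There is a constant $A$ such that, for $2L\le n\le L'$, $t>0$ and $E+t\le E_*-\delta_1/2$,*

$$
F_n(E)-F_n(E+t)\le\Lambda^At\,F_n(E).
$$

*Proof.* Suppose $E<\mu=\mu(I)\le E+t$, and let $\varphi>0$ be the unit top eigenvector of $H_I$. Let $H^0$ have all hoppings equal to $b$. Its top eigenvalue satisfies $\mu^0\ge E_*-\delta_1/4$, and its unit top eigenvector satisfies $\varphi^0_i\ge n^{-3/2}$. Therefore

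$$
\tfrac14\delta_1n^{-3/2}\le(\mu^0-\mu)\langle\varphi^0,\varphi\rangle=\langle\varphi^0,(H^0-H_I)\varphi\rangle\le\sum_i(b-h_i)(\varphi_i+\varphi_{i+1}).
$$

The eigenvalue equation gives $\varphi_{i\pm1}\le(E_*/a)\varphi_i$. By Cauchy–Schwarz, the right side is at most $C\sqrt{n\mathcal V}$, where

$$
\mathcal V=2\sum_i(b-h_i)\varphi_i\varphi_{i+1}=\langle\varphi,(H^0-H_I)\varphi\rangle .
$$

Hence $\mathcal V\ge\Lambda^{-A'}$ for some constant $A'$.

Replace each coupling $s$ by $\theta s+(1-\theta)b$, with $\theta=1-\Lambda^{A'}t$. We may assume $\theta>0$, since otherwise the lemma is trivial. By concavity of the geometric mean, the top eigenvalue rises by at least $(1-\theta)\mathcal V\ge t$. Samples that already had $\mu>E+t$ keep this property. The new couplings have density at most $\theta^{-2n}$ times the old one, so $F_n(E+t)\ge\theta^{2n}F_n(E)$. Bernoulli's inequality completes the proof. ∎

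Write $F=F_{L'}$. Section B1 gives $F(E_*-\delta_1)\le1/N$ and $F(E_*-\delta_0/2)\ge N^{-1/2}$. We can therefore choose $E_1$ between these energies with $F(E_1)=L'^2/N$. Put $d=\Lambda^{-D}$ with $D$ large, and $E_2=E_1-11d$. By the lemma, $F(E_2-10d)\le2F(E_1)$. Three facts now hold whp.

*(i) Top eigenvalues above $E_2$ of distinct clusters differ by more than $10d$.* Disjoint arcs are independent. Apply the lemma and sum over the at most $(NL')^2$ pairs of disjoint arcs with lengths in $[2L,L']$. On the event (B3), the failure probability is $O(\Lambda^AL'^6d)\to0$.

*(ii) No cluster has two eigenvalues above $E_2$.* The second eigenvector of $H_I$ changes sign once. This splits $I$ into two disjoint arcs whose top eigenvalues are both at least the second eigenvalue. A union bound over all such pairs of arcs gives probability at most $NL'^2F(E_2)^2\to0$.

*(iii) At least $k$ clusters have top eigenvalue above $E_1-d$.* Place arcs of length $L'$ around the ring, separated by gaps of $2L'$, so that no cluster meets two of them. Since $NF(E_1)/L'\to\infty$, whp at least $k$ of these arcs have top eigenvalue above $E_1$.

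Let $I_0$ be one of them, and let $P_0$ project onto the marks of the clusters that meet it. Suppose these clusters all have top eigenvalue at most $E_1-d$. By Eq. (B6), $1-P_0R'(E)P_0$ is invertible for all $E\ge E_1$, so $M'+P_0$ has no real eigenvalue there. But $M'+P_0+1$ is nonnegative and contains $M_{I_0}+1$ as a principal submatrix. This contradicts the Perron–Frobenius theorem.

Let $\nu_1>\cdots>\nu_k$ be the largest points of $\Sigma$. By (i)–(iii), each is more than $10d$ from every other point of $\Sigma$. Define

$$
\mathcal R=\{\operatorname{Re}z\ge\nu_k-5d,\ |z|\le2E_*+6\sigma\},\quad
\mathcal D_j=\{|z-\nu_j|<d\},\quad
\Omega=\mathcal R\setminus\bigcup_{j\le k}\mathcal D_j .
$$

On $\Omega$, the bounds of Section B2 apply. Switching on the negligible part of $\Gamma$ creates no zero of $\det\Gamma$ on $\partial\mathcal D_j$. By Eq. (B5) and the argument principle, $M$ has exactly one eigenvalue in each $\mathcal D_j$. It is $\mu_j$, and it is real because $M$ is real.

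Its eigenvector satisfies $\phi_j=R'(\mu_j)P\phi_j$ and $\Gamma(\mu_j)P\phi_j=0$. Every block except that of $\nu_j$ obeys Eq. (B6) at $\mu_j$. Thus $P\phi_j$ is negligible outside one cluster, and by Eq. (B4) so is $\phi_j$. This proves the claims about $M$ in Theorem 1.

### 4. Adding the global inhibition

For $z\in\Omega$, let $z^+=\max(\operatorname{Re}z,E_*)+i\operatorname{Im}z$ and $\epsilon=z^+-z$. Then $|\epsilon|\le\delta_0$, and

$$
R'(z)=R'(z^+)+\epsilon\big(1+\epsilon R'(z)\big)R'(z^+)^2,\qquad\|\epsilon R'(z)\|\le1 .
$$

The walk expansion gives $|R'(z^+)_{xy}|\le(R_*)_{xy}$. By Eq. (B5), $R-R'$ has rank at most $N^{1-c_0}$ and norm $O^*(1)$, and $\|(R-R')\mathbf 1\|=O^*(N^{(1-c_0)/2})$. Together with Eqs. (A2) and (A3), these facts give

$$
\|R(z)\|_{\rm hs}^2\le\tau_*+o(1),\qquad\|R(z)\mathbf 1\|^2\le CN\Lambda\qquad\text{on }\Omega .
$$

On $\partial\mathcal D_j$ we may use $E_*$ in place of $z^+$. Since $R'(E_*)-R_*$ also has small rank and norm $O^*(1)$, this gives $\|R(z)-R_*\|_{\rm hs}=o(1)$.

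Let $y=R(z)\mathbf 1$. The equation $(z-M)y=\mathbf 1$ forces $\max(|y_{i-1}|,|y_i|,|y_{i+1}|)\ge c$ at every site. Whp, at least $N/5$ sites have both $V_{i-1},V_i\ge u/2$. By Eq. (B1),

$$
\operatorname{Re}\mathbf 1^TR\mathbf 1=\operatorname{Re}\langle y,(z-M)y\rangle\ge cN-\delta_0\|y\|^2\ge cN/2 .
$$

For every $\beta\ge0$ we therefore have, on $\Omega$,

$$
R_\beta=R-\frac{\beta}{1+\beta\mathbf 1^TR\mathbf 1}\,R\mathbf 1\mathbf 1^TR,\qquad\Big|\frac\beta{1+\beta\mathbf 1^TR\mathbf 1}\Big|\le\frac CN .
\tag{B7}
$$

The correction has rank one and norm $O^*(1)$. Hence

$$
\|R_\beta\|=O^*(1),\quad\|R_\beta\|_{\rm hs}^2\le\tau_*+o(1)\ \text{ on }\Omega,\qquad\|R_\beta-R_*\|_{\rm hs}=o(1)\ \text{ on }\partial\mathcal D_j .
\tag{B8}
$$

By continuity in $\beta$, the matrix $M_\beta$ has exactly one eigenvalue $\tilde\mu_j$ in each $\mathcal D_j$. Let $\Pi_j$ be its spectral projector and $\tilde\phi_j$ its unit eigenvector.

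On $\partial\mathcal D_j$, Eq. (B7), the row sum bound and $\|\phi_j\|_1=O^*(1)$ give $\|(R_\beta-R)\phi_j\|_\infty=O^*(1/N)$. Integrating $R_\beta\phi_j$ and $zR_\beta\phi_j$ around this circle yields

$$
\|\tilde\phi_j-\phi_j\|_\infty=O^*(1/N),\qquad|\tilde\mu_j-\mu_j|=O^*(1/N).
\tag{B9}
$$

The numerical range of $M_\beta$ lies in $\{|z|\le E_*\}+(-\infty,0]$, and $\|G\|\le3$ whp. So $\mathcal R$ contains every eigenvalue with real part at least $\nu_k-5d$, for $M_\beta$ and for each $M_\beta+\sigma'G$ with $0\le\sigma'\le\sigma$. In particular, the $\tilde\mu_j$ are the principal eigenvalues of $M_\beta$. This proves Theorem 1(a).

## Appendix C: Dense noise

Here $Y_0$ is an arbitrary deterministic complex matrix, $Y=Y_0-\sigma G$, and

$$
\mathcal H=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}=\mathcal H_0+\mathcal W,\qquad\mathcal H_0=\mathbb E\mathcal H .
$$

All bounds are uniform in $Y_0$ and, except in Lemma C3, in bounded $\sigma$.

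### 1. Absence of additional eigenvalues

We use the following result, which combines Theorem 2.6 of Ref. [18] with Theorem 2.10 of Ref. [19]. Let $X=A_0+\sum_i\xi_iA_i$, with self-adjoint $n\times n$ matrices $A_i$ and independent, centered, real $\xi_i$ of unit variance. Let $X_{\rm free}$ be obtained by replacing the $\xi_i$ with free standard semicircular operators. Set

$$
p_1=\Big\|\sum_{i\ge1}A_i^2\Big\|^{1/2},\qquad p_2=\|\operatorname{Cov}X\|^{1/2},\qquad p_3=\max_i\operatorname{ess\,sup}\|\xi_iA_i\|.
$$

With probability at least $1-2ne^{-t}$, every eigenvalue of $X$ lies within

$$
C\big[(p_1p_2)^{1/2}(\ln n)^{3/4}+p_2t^{1/2}+p_1^{2/3}p_3^{1/3}t^{2/3}+p_3t\big]
$$

of the spectrum of $X_{\rm free}$. For $X=\mathcal H$ we have $p_1=\sigma$ and $p_2,p_3=O(N^{-1/2})$. With $t=12\Lambda$, this distance is $O^*(N^{-1/6})$.

**Lemma C1.** *Fix $\epsilon>0$. Suppose that $Q=Y_0^{-1}$ satisfies $\|Q\|\le N^{1/8}$ and $\sigma\|Q\|_{\rm hs}\le1-\epsilon$. For large $N$, with probability at least $1-N^{-10}$,*

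$$
\varsigma_1(Y)\ge\epsilon^2/(2\|Q\|).
$$

*Proof.* We represent the semicircular operators on Fock space, as in Ref. [20]. They are $a_{jl}+a_{jl}^*$, where $a_{jl}^*a_{j'l'}=\delta_{jj'}\delta_{ll'}$. Then $G_{\rm free}=\mathcal A+\mathcal B$, with

$$
\mathcal A=N^{-1/2}\sum|j\rangle\langle l|\otimes a_{jl},\qquad\mathcal B=N^{-1/2}\sum|j\rangle\langle l|\otimes a_{jl}^* .
$$

Direct multiplication gives

$$
\mathcal A^*Q^*Q\mathcal A=\mathcal BQQ^*\mathcal B^*=\|Q\|_{\rm hs}^2,\qquad\mathcal BQ\mathcal A=Q^T/N.
$$

Therefore $\|Q\mathcal A\|=\|\mathcal BQ\|=\|Q\|_{\rm hs}$, and

$$
Y_0-\sigma G_{\rm free}=(1-\sigma\mathcal BQ)\,Y_0\,(1-\sigma Q\mathcal A)-\sigma^2Q^T/N .
$$

The product on the right has an inverse of norm at most $\|Q\|/\epsilon^2$. The last term and the error $O^*(N^{-1/6})$ are both $o(1/\|Q\|)$, which proves the lemma. ∎

### 2. Regularized Green's function

Fix $\eta=N^{-1/40}$, and define

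$$
T=\eta(Y^*Y+\eta^2)^{-1},\quad m=\mathbb E\operatorname{tr}T,\quad v=\eta+\sigma^2m,\quad T_0=v(Y_0^*Y_0+v^2)^{-1}.
$$

**Lemma C2.** *For fixed unit vectors $x,y$, we have $|\langle x,(T-T_0)y\rangle|\le2N^{-1/3}$, except with negligible probability. Also $v\le C$, $m=\operatorname{tr}T_0+O(N^{-3/8})$, and*

$$
1-\eta/v=\sigma^2\operatorname{tr}(Y_0^*Y_0+v^2)^{-1}+o(1).
\tag{C1}
$$

*Proof.* We use a cumulant expansion [21]. Let $\mathcal G=(\mathcal H-i\eta)^{-1}$. Its lower diagonal block is $iT$, and both diagonal blocks have normalized trace $i\operatorname{tr}T$.

Its matrix elements and trace are $C\eta^{-2}N^{-1/2}$-Lipschitz functions of the variables $\sqrt NG_{jl}$. These variables are Lipschitz images of independent Gaussians. Gaussian concentration makes deviations above $N^{-1/3}$ negligibly likely, and gives $\operatorname{Var}\operatorname{tr}T\le CN^{-1}\eta^{-4}$.

Write $\mathcal W=-\sigma\sum G_{jl}\Delta_{jl}$, where $\Delta_{jl}=|j\rangle\langle N+l|+|N+l\rangle\langle j|$. The entries of $G$ are symmetric and bounded, so Taylor's formula gives

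$$
\mathbb E[G_{jl}f(G_{jl})]=N^{-1}\mathbb Ef'(G_{jl})+O(N^{-2}\sup|f'''|).
$$

Apply this to $\mathcal G$, using $\partial_{jl}\mathcal G=\sigma\mathcal G\Delta_{jl}\mathcal G$. For a unit vector $x$ we have $\sum_{jl}\|\Delta_{jl}x\|\le CN^{3/2}$, so the remainders have total norm $O(\sigma^4N^{-1/2}\eta^{-4})$. Furthermore,

$$
N^{-1}\sum_{jl}\Delta_{jl}\mathcal G\Delta_{jl}=i\operatorname{tr}T+O\big(1/(N\eta)\big),
$$

where the error consists of the transposed off-diagonal blocks of $\mathcal G$, divided by $N$. Using the variance bound, we obtain in operator norm

$$
\mathbb E[\mathcal W\mathcal G]=-i\sigma^2m\,\mathbb E\mathcal G+O(\sigma^2N^{-1/2}\eta^{-4}).
\tag{C2}
$$

Insert this into $\mathbb E(\mathcal H-i\eta)\mathcal G=1$. Since $v\ge\eta$,

$$
\|\mathbb E\mathcal G-(\mathcal H_0-iv)^{-1}\|\le CN^{-1/2}\eta^{-5}=CN^{-3/8}.
$$

The lower block gives $\|\mathbb ET-T_0\|\le CN^{-3/8}$. Its trace gives the formula for $m$, and hence Eq. (C1). Finally, $m\le1/v+o(1)$ implies that $v$ and $\sigma m$ are bounded. ∎

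### 3. Determinants

Let $m_t$ denote $m$ at noise strength $t$, and put $\Phi_\sigma=\frac12\operatorname{tr}\ln(Y^*Y+\eta^2)$. The passage from this regularized quantity to $\det Y$ follows the standard scheme [22].

**Lemma C3.** *For fixed $\sigma>0$,*

$$
\mathbb E\Big|\frac1N\ln|\det Y|-\Phi_0-\int_0^\sigma t\,m_t^2\,dt\Big|\to0 .
$$

*Proof.* We have $\Phi_\sigma=(2N)^{-1}\ln|\det(\mathcal H-i\eta)|$. Equation (C2) then gives $\partial_\sigma\mathbb E\Phi_\sigma=\sigma m^2+o(1)$. Gaussian concentration gives $\mathbb E|\Phi_\sigma-\mathbb E\Phi_\sigma|\to0$.

The inequality $\ln(1+x)\le\frac x{1+x}[1+\ln(1+x)]$ yields

$$
0\le\Phi_\sigma-\frac1N\ln|\det Y|\le\eta\operatorname{tr}T\,\big[1+\ln(1+\eta^2/\varsigma_1(Y)^2)\big].
$$

If $\varsigma_1(Y)\le t$, some column of $Y$ lies within $\sqrt Nt$ of the span of the others. A unit normal to that span has a coordinate of modulus at least $N^{-1/2}$. Conditioning on all entries except the corresponding one gives $\mathbb P(\varsigma_1(Y)\le t)\le CN^3t$.

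Since $\mathbb E(\operatorname{tr}T)^2\le C$, Cauchy–Schwarz bounds the expectation of the right side by $O(\eta\Lambda)\to0$. ∎

## Appendix D: Proof of the transition

We condition on $M$ and apply Appendix C with $Y_0=z-M_\beta$ and $Y=z-J$. Lemmas C1 and C2 can be used simultaneously on grids of mesh $1/N$ in $z$ and in the noise strength.

### 1. Below the threshold

Let $0<\sigma<\sigma_c$. Inside $\mathcal D_j$, write

$$
R_\beta(z)=\frac{\Pi_j}{z-\tilde\mu_j}+Q_j(z),
$$

with $Q_j$ analytic. By Eq. (B8), $\|\Pi_j\|=O^*(1)$, and $|z-\tilde\mu_j|^{-1}=O^*(1)$ on the boundary. Since $\Pi_j$ has rank one, the maximum principle gives $\|Q_j\|=O^*(1)$ and $\|Q_j-R_*\|_{\rm hs}=o(1)$ throughout the disc.

Put $\rho=N^{-1/10}$. The hypotheses of Lemma C1 now hold at every $z\in\mathcal R$ at distance at least $\rho$ from all $\tilde\mu_j$. Whp, no eigenvalue enters this set as the noise grows from $0$ to $\sigma$. Hence $\lambda_j$ is the only eigenvalue within $\rho$ of $\tilde\mu_j$, and it is real and simple.

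Now take $z=\tilde\mu_j$. The matrix $Y_0+\Pi_j$ has inverse $Q_j(z)+\Pi_j$, so it also satisfies the hypotheses of Lemma C1. Singular values interlace under a rank-one perturbation. Therefore

$$
\varsigma_2(Y_0),\ \varsigma_2(Y)\ge\Lambda^{-C},\qquad\frac1N\sum_{i\ge2}\varsigma_i(Y_0)^{-2}=\tau_*+o(1).
\tag{D1}
$$

Set $Z_j=\eta/v$. The zero singular value of $Y_0$ contributes at most $1/(N\eta^2)\to0$ to the trace in Eq. (C1). Thus $Z_j\ge1-\sigma^2\tau_*-o(1)$, and so $v=O(\eta)\ll\varsigma_2(Y_0)$. Using Eq. (C1) again, we get $Z_j\to1-\sigma^2\tau_*$.

We have $Y_0\tilde\phi_j=0$ and $\|Y\psi_j\|\le\rho$. Together with Eq. (D1), these give, in operator norm,

$$
\eta T_0=Z_j\tilde\phi_j\tilde\phi_j^T+O^*(\eta^2),\qquad\eta T=\psi_j\psi_j^T+O^*(\eta^2+\rho+\rho^2/\eta^2).
$$

Both errors are $O^*(N^{-1/20})$. Apply Lemma C2 with $y=\tilde\phi_j$, and with $x$ equal to $\tilde\phi_j$ or to a coordinate vector:

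$$
\langle x,\psi_j\rangle\langle\psi_j,\tilde\phi_j\rangle=Z_j\langle x,\tilde\phi_j\rangle+O^*(N^{-1/20}).
$$

The first choice of $x$ shows that the overlap is $\sqrt{Z_j}+O^*(N^{-1/20})$, up to sign. The second choice and Eq. (B9) then give Eq. (7). This proves part (b), and Eq. (6) for $\sigma<\sigma_c$.

### 2. Principal eigenvalues at and above the threshold

Let $\sigma\ge\sigma_c$. For $\operatorname{Re}z\ge E>E_*$, both $R$ and $R_\beta$ have norm at most $1/(E-E_*)$, and they differ by a matrix of rank one. Hence $\|R_\beta(z)\|_{\rm hs}^2\le\tau(E)+o(1)$. By Lemma C1, for every $E>E_\sigma$ there is whp no eigenvalue with real part at least $E$.

For the lower bound, take $E$ slightly below $E_\sigma$. Let $z_1=E_*+3\sigma+1$, and consider the circle of radius $r=z_1-E$ about $z_1$. Jensen's formula states that

$$
\mathcal N(J):=\frac1N\sum_i\ln^+\frac r{|\lambda_i-z_1|}
$$

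equals the average of $N^{-1}\ln|\det(z-J)|$ over the circle, minus its value at $z_1$.

Apply Lemma C3. At $z_1$ we have $m_t\le(\eta+t^2m_t)/(3\sigma+1)^2+o(1)$, so $m_t=o(1)$. Let $M^o$ be the open chain obtained by cutting one bond of $M$. It differs from $M_\beta$ by a matrix of rank at most three, so by interlacing it has the same $\Phi_0$ up to $O(\Lambda/N)$. That value is at least $N^{-1}\ln|\det(z-M^o)|$, with equality up to $o(1)$ at $z_1$. Consequently,

$$
\mathcal N(J)\ge\mathcal N(M^o)+\Big\langle\int_0^\sigma t\,m_t(z)^2\,dt\Big\rangle_{\rm circle}-o(1)
\tag{D2}
$$

in probability. Both terms on the right are nonnegative.

If $\sigma=\sigma_c$, then $E<E_*$. Arcs of a large fixed length with all couplings close to $b$ occur with positive density. By the min–max principle, $M^o$ has at least $cN$ eigenvalues above $(E+E_*)/2$. The first term in Eq. (D2) is therefore bounded below by a positive constant.

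If $\sigma>\sigma_c$, then $E>E_*$ and $\sigma^2\tau(E)>1$. By Eq. (A3), for $(t,z)$ in a fixed neighborhood of $(\sigma,E)$, we have $\|R_\beta(z)\|\le C$ and $t^2\|R_\beta(z)\|_{\rm hs}^2\ge1+c$. Equation (C1) then forces $v\ge c'$, and hence $m_t\ge c''$. The second term in Eq. (D2) is therefore bounded below.

In both cases $\mathcal N(J)\ge c$ whp. Each summand is at most $\ln r$, because $|\lambda_i-z_1|\ge1$. So at least $c'N$ eigenvalues lie inside the circle, and they have real part above $E$. This proves $\operatorname{Re}\lambda_j\to E_\sigma$.

### 3. Delocalization

Choose a grid point $z$ with $|z-\lambda_j|\le1/N$. By Cauchy–Schwarz,

$$
|\langle x,\psi_j\rangle|^2\le\langle x,Tx\rangle\langle\psi_j,T^{-1}\psi_j\rangle\le2\eta\langle x,Tx\rangle .
$$

Apply Lemma C2 to all entries of $T$. For every set $S$ of neurons,

$$
\sum_{x\in S}|\psi_j(x)|^2\le2\eta\|T_0\|+4\eta|S|N^{-1/3}.
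\tag{D3}
$$

If $\sigma>\sigma_c$, then $\operatorname{Re}z\ge E_*+c$, so $\|T_0\|\le v\|R_\beta(z)\|^2\le C$. This gives part (c) and $W(\psi_j)\to0$.

Finally, let $\sigma=\sigma_c$, so that $\operatorname{Re}z\to E_*$, and fix $\epsilon>0$. If $|z-E_*|\ge\epsilon$, then $z$ stays a fixed distance from the numerical range of $M_\beta$, and again $\|T_0\|\le C$.

If $|z-E_*|<\epsilon$, we use $\eta\|T_0\|\le\eta/v$. This tends to zero when $v\ge\sqrt\eta$, so assume $v<\sqrt\eta$. By interlacing, $\varsigma_i(Y_0)\le\varsigma_{i+1}(E_*-M)+\epsilon$.

By Appendix A, $R_*$ is close in hs norm to a matrix of bounded norm. Singular values are Lipschitz in the hs norm. Hence the singular values of $E_*-M$ below $\sqrt\epsilon$ contribute an amount to $\|R_*\|_{\rm hs}^2$ that vanishes as $\epsilon\to0$. Keeping only the others, we find

$$
\operatorname{tr}(Y_0^*Y_0+v^2)^{-1}\ge\tau_*-\omega,
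$$

where $\omega\to0$ in probability as $N\to\infty$ and then $\epsilon\to0$. Since $\sigma_c^2\tau_*=1$, Eq. (C1) gives $\eta/v\le\sigma_c^2\omega+o(1)$. By Eq. (D3), $W(\psi_j)\to0$. This completes the proof of Theorem 1. ∎
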